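\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,tikz-cd,enumitem}
\usepackage[textwidth=400pt]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\Sp}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathsf K}
\newcommand{\TT}{\mathbb T}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Gaunt}{\mathsf{Gaunt}}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}
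\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\op}{^{\mathsf{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\go}{\mathsf o}
\newcommand{\ga}{\mathsf a}
\newcommand{\gf}{\mathsf f}
\newcommand{\gi}{\mathsf i}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{Univalence for clans: higher categories as models of finite generalized algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{clan} is an ordinary category representing a generalized algebraic theory, and it has models in spaces as well as in sets. Frey expected that univalent $\infty$-categories are not the models in spaces of any clan. We show that they are. More generally, for every $n$ there is a finite generalized algebraic theory with $3n+1$ sorts whose models in sets are the gaunt $n$-categories and whose models in spaces are the univalent $(\infty,n)$-categories. A theory with one more sort has the univalent weak $n$-categories as its models in spaces.
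\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

An algebraic theory determines a homotopy theory: its product-preserving functors into the $\infty$-category $\Sp$ of spaces form the \emph{animation} of its category of algebras \cite{Ros,CS}. Frey \cite[Section~8]{Fre} considers the analogous assignment
\[
\T\;\longmapsto\;\T\Mod_\infty\subseteq[\T,\Sp]
\]
for \emph{clans}, the categorical representations of Cartmell's \emph{generalized algebraic theories} (GATs) \cite{Car}. By his duality theorem, a Cauchy complete clan amounts to its category of set-valued models together with a weak factorization system. A principal use of the latter datum is that it selects a notion of model in spaces. Frey gives four clans for the category of small categories, and relates their $\infty$-models to Segal spaces, Segal categories, precategories and strict categories. He observes that $\infty$-categories themselves are missing from this list, and considers it unlikely that any clan describes them \cite[Remark~8.1]{Fre}.

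There are good reasons for this expectation. If $\T\Mod_\infty$ is the $\infty$-category $\Cat_{(\infty,n)}$ of $(\infty,n)$-categories, then the objects of $\T\op$ are $0$-truncated in it. So they are \emph{gaunt}: strict $n$-categories with no invertible cells except identities. Moreover, they must stay gaunt when a codisplay map is pushed out in $\Cat_{(\infty,n)}$ along an \emph{arbitrary} map in $\T\op$. This excludes the obvious sort of equivalences, since inverting a free endomorphism creates automorphisms. It also excludes the obvious sort of $2$-cells, since attaching a free $2$-cell to a point creates the braid groups.

Nevertheless, we construct for every $n$ a clan $\T_n$ with
\begin{equation}\label{eq:main}
\T_n\Mod_\infty\;\simeq\;\Cat_{(\infty,n)}
\qquad\text{and}\qquad
\T_n\Mod\;\simeq\;\Gaunt_n
\end{equation}
(Theorem~\ref{thm:main}), and show that it is the syntactic category of a GAT with $3n+1$ sorts and finitely many operations and equations (Theorem~\ref{thm:finite}). A variant with $3n+2$ sorts has the same models in sets, and its $\infty$-models are the univalent weak $n$-categories. In particular, the $(2,1)$-category of small categories is described by a clan, although that of groupoids is not (Proposition~\ref{prop:types}). There is also a clan for $(\infty,\omega)$-categories (Corollary~\ref{cor:omega}).

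The construction rests on two observations. First, univalence can be expressed without mentioning equivalences. It says that \emph{the trivial retraction is a composite of two retractions in only one way}, and freely decomposing a retraction preserves gauntness. Second, a higher cell can be attached harmlessly after whiskering its boundary with an arrow from a new source object and an arrow to a new sink object. The pushouts that are really wanted are not pushouts along codisplay maps, but they are retracts of squares that every model preserves.

Presentations of $\Cat_{(\infty,n)}$ by \emph{limit sketches} on categories of gaunt $n$-categories are due to Rezk \cite{Rez10} and Barwick--Schommer-Pries \cite{BSP}, and we use Rezk's as the definition. The pasting theorems of Campion \cite{Cam} and Chanavat \cite{Cha} identify many strict gluings of pasting shapes which are homotopy pushouts. What a clan requires in addition is stability under arbitrary cobase change. Type-theoretic treatments of univalent structures \cite{CK,ANST} state univalence by means of intensional identity types, which are not available in a GAT.

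\subsection{Structure of the paper}

Section~\ref{se:prelim} recalls clans and $\Theta_n$-spaces. Section~\ref{se:one} describes three free constructions on ordinary categories, and the square that encodes univalence (Lemma~\ref{lem:univalence}).

Section~\ref{se:tame} introduces \emph{tame} $n$-categories, on which these constructions and their higher analogues are homotopy pushouts (Proposition~\ref{prop:tame}), and defines $\T_n$. Section~\ref{se:models} proves \eqref{eq:main}.

Section~\ref{se:gat} gives the finite presentations, explicitly for $n=1$, and Section~\ref{se:counter} shows that there is no clan for groupoids. Appendix~\ref{se:zigzag} contains the verification that the constructions of Section~\ref{se:one} are homotopy pushouts.

\section{Clans and higher categories}\label{se:prelim}

\subsection{Models in spaces}

\begin{definition}[\cite{Fre}]
A \emph{coclan} is an essentially small category $\C$ with an initial object and a class of \emph{codisplay maps}. This class must contain the isomorphisms and the maps out of the initial object and be closed under composition, and pushouts of codisplay maps along arbitrary maps must exist and be codisplay. A \emph{clan} is the opposite $\T=\C\op$ of a coclan.

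An \emph{$\infty$-model} of $\T$ is a functor $\C\op\to\Sp$ which sends the initial object to a point and pushouts of codisplay maps to pullbacks. We write $\T\Mod_\infty$ for the $\infty$-category of $\infty$-models, and $\T\Mod$ for the full subcategory on the set-valued ones.
\end{definition}

\subsection{\texorpdfstring{$\Theta_n$}{Theta-n}-spaces}

We view strict $n$-categories as categories enriched in strict $(n-1)$-categories, and write $1$ and $2$ for the discrete ones with one and two objects. We write $[m](K_1,\dots,K_m)$ for the strict $n$-category with objects $0,\dots,m$ whose hom from $i$ to $j$ is $K_{i+1}\times\dots\times K_j$ for $i\le j$, and empty otherwise. We put $\Sigma K=[1](K)$.

The category $\Theta_0$ has the single object $1$, and $\Theta_n$ is the full subcategory of strict $n$-categories on the $[m](\theta_1,\dots,\theta_m)$ with $\theta_i\in\Theta_{n-1}$. For $n\ge1$ it contains $\Delta$. The nerve $N$ from strict $n$-categories to presheaves on $\Theta_n$ is fully faithful \cite{Berger}. For $Y:\Theta_n\op\to\Sp$ and a strict $n$-category $\Gamma$ we write
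\[
Y\ang\Gamma=\Map(N\Gamma,Y).
\]
For $x,y\in Y(1)$, let $Y_{x,y}$ be the presheaf on $\Theta_{n-1}$ sending $\theta$ to the fiber of $Y(\Sigma\theta)\to Y(1)^2$ over $(x,y)$.

We treat two cases in parallel throughout.

\begin{definition}[\cite{Rez10}]\label{def:vn}
Let $\V_0=\Sp$ (the \emph{untruncated case}) or $\V_0=\Set$ (the \emph{truncated case}). For $n\geq1$, let $\V_n\subseteq[\Theta_n\op,\Sp]$ be the full subcategory on those $Y$ for which
\begin{description}
\item[(S)] the maps $Y([m](\theta_1,\dots,\theta_m))\to Y(\Sigma\theta_1)\times_{Y(1)}\dots\times_{Y(1)}Y(\Sigma\theta_m)$ are equivalences,
\item[(C)] the Segal space $Y|_\Delta$ is \emph{complete} (or \emph{univalent}), i.e.\ local for $N\mathbb I\to1$, where $\mathbb I$ is the free isomorphism, and
\item[(H)] all $Y_{x,y}$ are in $\V_{n-1}$.
\end{description}
In the untruncated case $\V_n$ is $\Cat_{(\infty,n)}$. In the truncated case it is the $\infty$-category $\Cat_{(n,n)}$ of univalent weak $n$-categories.
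\end{definition}

In both cases the set-valued objects of $\V_n$ are the nerves of gaunt $n$-categories: for sets, the Segal conditions characterize nerves, and the completeness conditions say that invertible cells are identities (cf.\ \cite{BSP}).

We need two formulas which hold for every presheaf $Y$. The description
\[
(N\Sigma K)([m](\theta_1,\dots,\theta_m))=2\sqcup\textstyle\coprod_i(NK)(\theta_i)
\]
shows that $N\Sigma K$ is the colimit under $N2$ of the representables $\Sigma\theta$, indexed by the maps $\theta\to K$. Hence
\begin{equation}\label{eq:fiber}
\text{the fiber of }\;Y\ang{\Sigma K}\to Y(1)^2\;\text{ over }(x,y)\text{ is }\;Y_{x,y}\ang K.
\end{equation}
Next, the inclusion $\Delta\hookrightarrow\Theta_n$ has a left adjoint $[m](\theta_1,\dots,\theta_m)\mapsto[m]$. Left Kan extension of presheaves along the inclusion is precomposition with this adjoint, so it preserves nerves of categories. Hence
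\begin{equation}\label{eq:onecat}
Y\ang\Gamma\simeq (Y|_\Delta)\ang\Gamma\qquad\text{for ordinary categories }\Gamma.
\end{equation}

\subsection{Exact squares}

\begin{definition}
A commutative square of strict $n$-categories is \emph{exact} if $Y\ang-$ sends it to a pullback for all $Y\in\V_n$. A commutative square of categories is a \emph{Segal pushout} if its nerve is a pushout in the $\infty$-category of (not necessarily complete) Segal spaces.
\end{definition}

Exact squares satisfy the pasting and cancellation laws of pushouts, and an exact square of gaunt $n$-categories is a pushout in $\Gaunt_n$.

For a strict $n$-category $\Gamma$ and $\theta\in\Theta_{n-1}$, let $\Gamma_\theta$ be the category with the same objects whose arrows $c\to d$ are the maps $\theta\to\Gamma(c,d)$. We call these \emph{$\theta$-arrows}.

\begin{lemma}\label{lem:exact}
Let $n\ge1$. The following squares of strict $n$-categories are exact:
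\begin{enumerate}
\item those sent to a Segal pushout by $(-)_\theta$ for every $\theta\in\Theta_{n-1}$,
\item squares of categories which are pushouts of $\infty$-categories, and
\item images under $\Sigma$ of exact squares of strict $(n-1)$-categories.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta:\Delta\times\Theta_{n-1}\to\Theta_n$ send $([m],\theta)$ to $[m](\theta,\dots,\theta)$. Haugseng \cite{Hau} shows that restriction along $\delta$ is an equivalence from Segal $\Theta_n$-spaces to those Segal objects in Segal $\Theta_{n-1}$-spaces which are constant in simplicial degree $0$ (see also \cite{BR}). In particular, $\delta^*$ embeds Segal $\Theta_n$-spaces fully faithfully into functors from $\Theta_{n-1}\op$ to Segal spaces. It sends $N\Gamma$ to $\theta\mapsto N(\Gamma_\theta)$, and pushouts of functors are pointwise. This gives (i). Claims (ii) and (iii) follow from \eqref{eq:onecat} and \eqref{eq:fiber}.
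\end{proof}

An object $x$ of $\Gamma$ is a \emph{source} if $\Gamma(x,x)=1$ and $\Gamma(c,x)=\varnothing$ for $c\ne x$. \emph{Sinks} are defined dually. Given a source $x$, a sink $y\neq x$, and a map $\Gamma(x,y)\to L$, we write $\Gamma[L]$ for the strict $n$-category obtained by replacing the hom $\Gamma(x,y)$ with $L$. No new composites have to be specified.

\begin{lemma}\label{lem:replace}
In this situation, the following square is exact.
\[
\begin{tikzcd}[row sep=small]
\Sigma\Gamma(x,y)\ar[r]\ar[d]&\Sigma L\ar[d]\\ \Gamma\ar[r]&\Gamma[L]
\end{tikzcd}
\]
\end{lemma}
\begin{proof}
Apply $(-)_\theta$ and take nerves. The vertical maps become injective. The simplices outside their images are the strings of arrows with a vertex other than $x$ and $y$. No arrow of such a string goes from $x$ to $y$, so these strings are the same on both sides. The square is thus a pushout along a monomorphism, and Lemma~\ref{lem:exact}(i) applies.
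\end{proof}

\section{Arrows, factorizations, and interpolations}\label{se:one}

In this section all categories are ordinary categories. Let $R_m$ be the category with objects $0,\dots,m$, hom-sets $R_m(i,j)=\{0,\dots,\min(i,j)\}$, and composition given by minimum. A functor out of $R_m$ is a chain of $m$ retractions. Thus $R_0=1$, and $R_1$ is the free section--retraction pair.

\begin{definition}
The \emph{basic generators} are the functors
\[
\go:\varnothing\to1,\qquad \ga:2\to[1],\qquad \gf:[1]\to[2],\qquad \gi:R_1\to R_2.
\]
Here $\ga$ is the inclusion of the endpoints, $\gf$ picks out the composite arrow, and $\gi$ picks out the composite retraction. So $\gi$ is given by $0\mapsto0$, $1\mapsto2$ on both objects and arrows.
\end{definition}

\begin{lemma}\label{lem:univalence}
The square
\begin{equation}\label{eq:univalence}
\begin{tikzcd}[row sep=small]
R_1\ar[r,"\gi"]\ar[d]&R_2\ar[d]\\1\ar[r]&1
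\end{tikzcd}
\end{equation}
is a pushout of $\infty$-categories. A Segal space $Y$ is complete if and only if $Y\ang-$ sends this square to a pullback.
\end{lemma}
\begin{proof}
Each $R_m$ has the initial object $0$ and is therefore weakly contractible. Inverting the section $s:0\to1$ of $R_1$ inverts all arrows, so $R_1\to 1$ is the localization at $s$. The pushout is thus the localization of $R_2$ at the composite $s_2s_1$ of its two sections. There the split mono $s_2$ becomes split epic, hence invertible. Then all arrows become invertible, so the localization is $1$.

Let $P$ be the pushout of $1\leftarrow NR_1\to NR_2$ in Segal spaces. Evaluation at $[0]$ preserves colimits of Segal spaces, since the codiscrete Segal spaces provide a right adjoint. So $P_0$ has two points. Completion preserves colimits and mapping spaces \cite{Rez01}, so the mapping spaces of $P$ are contractible. Hence $P\simeq N\mathbb I$, and the second claim follows.
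\end{proof}

We now describe the other pushouts of $\ga$, $\gf$ and $\gi$ along maps to a category $\Gamma$.

\subsection{Free arrows and free factorizations}\label{suse:af}

Given objects $x,z$, let $\Gamma\ang t$ be obtained by freely adjoining $t:x\to z$. Its arrows are the \emph{words} $\gamma_kt\gamma_{k-1}\cdots t\gamma_0$ whose \emph{letters} $\gamma_j$ are arrows of $\Gamma$. We call $k$ the \emph{length} of the word.

Given $h:x\to z$, the \emph{free factorization} $Q$ of $h$ contains $\Gamma$ as a full subcategory. It has one new object $y$, arrows $p:x\to y$ and $q:y\to z$ with $qp=h$, and for $c,d\in\Gamma$ the hom-sets
\begin{equation}\label{eq:fact}
Q(c,y)=\Gamma(c,x),\qquad Q(y,d)=\Gamma(z,d),\qquad Q(y,y)=\{1_y\}\sqcup\Gamma(z,x).
\end{equation}
Here $\gamma$ stands for $p\gamma$, $\gamma q$ and $p\gamma q$, respectively.

\subsection{Free interpolations}\label{suse:interpolation}

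The next construction is a non-additive analogue of Bergman's universal adjunction of idempotents to rings \cite{Bergman}. Let $s:z\to x$ and $r:x\to z$ in $\Gamma$ satisfy $rs=1$ and $sr\ne1$. Put
\[
I=\{\gamma:c\to x\mid sr\gamma=\gamma\},\qquad J=\{\gamma:x\to d\mid\gamma sr=\gamma\}.
\]
The set $I$ is closed under precomposition, $J$ is closed under postcomposition, and neither contains $1_x$. Let $\Gamma\ang e$ be obtained by adjoining $e:x\to x$ subject to
\[
ee=e,\qquad es=s,\qquad re=r.
\]
The \emph{free interpolation} $Q$ of $(s,r)$ is the full subcategory of the idempotent completion of $\Gamma\ang e$ on the objects of $\Gamma$ and $y=(x,e)$. The chain of retracts $z,y,x$ gives a functor $R_2\to Q$ extending $R_1\to\Gamma$.

Consider a word $\gamma_ke\cdots e\gamma_0$. A \emph{deletion} replaces a subword $\gamma_je\gamma_{j-1}$ by the single letter $\gamma_j\gamma_{j-1}$. It is permitted if
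\begin{equation}\label{eq:delete}
\gamma_{j-1}\in I,\qquad\text{or}\quad\gamma_j\in J,\qquad\text{or}\quad\gamma_j=1\text{ and }j<k.
\end{equation}
A word is \emph{normal} if it permits no deletion.

\begin{lemma}\label{lem:normal}
Every arrow of $\Gamma\ang e$ is represented by a unique normal word.
\end{lemma}
\begin{proof}
Deletions are stable under composition on both sides, and generate the same congruence as the three relations. They decrease length, so it suffices to check local confluence. Deletions of non-consecutive occurrences of $e$ commute. Suppose that both occurrences in a subword $\alpha e\beta e\gamma$ can be deleted. If $\beta=1$, the two results agree. Otherwise, the right deletion is permitted because $\gamma\in I$ or $\beta\in J$, so the remaining $e$ in $(\alpha\beta)e\gamma$ can be deleted. The left deletion is permitted because $\beta\in I$ or because of a condition on $\alpha$, so the remaining $e$ in $\alpha e(\beta\gamma)$ can be deleted. Both give $\alpha\beta\gamma$.
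\end{proof}

The \emph{length} of an arrow is that of its normal word. Call $u:c\to x$ \emph{loose} if $eu\ne u$. Inspection of \eqref{eq:delete} gives two facts.
\begin{description}
\item[(L1)] An arrow into $x$ fails to be loose precisely if its leftmost letter is in $I$, or it is $eu$ with $u$ loose.
\item[(L2)] The assignment $(\gamma,u)\mapsto\gamma eu$ is a bijection onto the arrows of length $k+1$, from the pairs of an arrow $\gamma\notin J$ of $\Gamma$ out of $x$ and a loose arrow $u$ of length $k$.
\end{description}

\begin{proposition}\label{prop:segal}
Free arrows, free factorizations and free interpolations are Segal pushouts of $\ga$, $\gf$ and $\gi$, respectively.
\end{proposition}

The proof is in Appendix~\ref{se:zigzag}.

\begin{lemma}\label{lem:gaunt}
If $\Gamma$ is gaunt, then so are the results of all three constructions.
\end{lemma}
\begin{proof}
For free arrows, length is additive. For free factorizations, $\Gamma$ is full in $Q$, and $1_y$ has only the trivial factorization.

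Let $w$ be an isomorphism in a free interpolation, with inverse $w'$. We compute in $\Gamma\ang e$. Suppose first that both endpoints are in $\Gamma$. If $w=\gamma eu$ as in (L2), then $uw'$ is loose since $w'$ is epic. Then $1=\gamma e(uw')$ has positive length, which is absurd. So $w$ lies in $\Gamma$, as does $w'$, and $w$ is an identity.

Otherwise we may assume $w:c\to y$, so that $ew=w$, $w'e=w'$ and $ww'=e$. If the leftmost letter of $w$ were in $I$, then $srw=w$ and hence $e=sre=sr$, contradicting Lemma~\ref{lem:normal}. So $w=eu$ with $u$ loose, and $e(uw')=e$. If $uw'$ were loose, then (L2) would give $uw'=1$, and thus $1=uw'e=e$. Therefore $euw'=uw'$, and so
\[
eu(w'w)=u(w'w).
\]
As $u$ is loose, this rules out $c\in\Gamma$. Hence $c=y$, $w'w=e$, and $eu=w=we=ue$. If $u$ has letters $(\gamma_k,\dots,\gamma_0)$, then $eu$ has the normal word with letters $(1,\gamma_k,\dots,\gamma_0)$. The word $(\gamma_k,\dots,\gamma_0,1)$ for $ue$ has the same length, so it is the same word. Thus all letters are identities, and $w=e=1_y$.
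\end{proof}

\section{Tame \texorpdfstring{$n$}{n}-categories and the clan \texorpdfstring{$\T_n$}{Tn}}\label{se:tame}

Given objects $x,y$ of a strict $n$-category $\Gamma$, let $\Gamma^+$ be obtained by freely adjoining two objects $b,b'$ and two $1$-cells $b\to x$ and $y\to b'$. Then $b$ is a source, $b'$ is a sink, and $\Gamma^+(b,b')=\Gamma(x,y)$. The notation $\Gamma^+[L]$ always refers to $b$ and $b'$. For $\Gamma=\Sigma A$ we take $x=0$ and $y=1$.

\begin{definition}
The \emph{whiskered suspension} of a map $g:A\to B$ of strict $(n-1)$-categories is the composite
\[
Wg\;:\;\Sigma A\hookrightarrow(\Sigma A)^+\to(\Sigma A)^+[B].
\]
The set $\K_0$ of \emph{generators} is $\{\go\}$ in the untruncated case, and $\{\go,\,2\to1\}$ in the truncated case. For $n\geq1$ we put
\[
\K_n=\{\go,\ga,\gf,\gi\}\cup\{Wg\mid g\in\K_{n-1},\;g\ne\go\}.
\]
\end{definition}

Thus $\K_n$ has $3n+1$ elements in the untruncated case and $3n+2$ in the truncated case. We omit $W\go$ because it is a composite of pushouts of $\go$ and $\ga$.

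To form free interpolations of $n$-categories we need $I$, $J$ and $\{1_x\}$ to have complements. The following condition ensures this, and is inherited by all our constructions. A \emph{summand} of a strict $(n-1)$-category is a union of connected components.

\begin{definition}
Every set is a \emph{tame} $0$-category. For $n\ge1$, a strict $n$-category $\Gamma$ is \emph{tame} if it admits a class of $1$-cells, called \emph{thin}, such that:
\begin{description}
\item[(T1)] All homs are tame, and all invertible $1$-cells are identities.
\item[(T2)] Identities are thin, and $\beta\alpha$ is thin if and only if $\alpha$ and $\beta$ are. If $\alpha:u\to v$ is thin, then $\alpha:1\to\Gamma(u,v)$ is the inclusion of a summand.
\item[(T3)] For thin $\alpha,\beta:u\to v$ and every object $c$, the equalizers of the induced pairs $\Gamma(c,u)\rightrightarrows\Gamma(c,v)$ and $\Gamma(v,c)\rightrightarrows\Gamma(u,c)$ are summands.
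\end{description}
\end{definition}

Tame $n$-categories are gaunt. By induction on $n$, they are closed under subobjects, finite products and coproducts. We call a $\theta$-arrow thin if it is constant at a thin $1$-cell. Since $\theta$ is connected, (T2) implies that factors of thin $\theta$-arrows are thin.

\begin{proposition}\label{prop:tame}
Let $\Gamma$ be a tame $n$-category. Every pushout in $\Gaunt_n$ of a generator along a map to $\Gamma$ is exact, and its result is tame. For $g:A\to B$ in $\K_{n-1}$, the pushout of $Wg$ along the map given by $A\to\Gamma(x,y)$ is $\Gamma^+[L]$, where $L=B\sqcup_A\Gamma(x,y)$ in $\Gaunt_{n-1}$.
\end{proposition}
\begin{proof}
We argue by induction on $n$. It suffices in each case to exhibit an exact square with tame fourth corner $Q$. This is immediate for $n=0$ and for $\go$.

For $\ga$, $\gf$ and $\gi$ we read the formulas of Section~\ref{se:one} in strict $(n-1)$-categories. They involve coproducts, finite limits and complements of summands, all of which are preserved by $\Hom(\theta,-)$. Thus $Q_\theta$ is obtained from $\Gamma_\theta$ by the same construction. Exactness then follows from Proposition~\ref{prop:segal} and Lemma~\ref{lem:exact}(i), and (T1) follows from the closure properties above and Lemma~\ref{lem:gaunt}. We check the remaining points.

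\medskip\noindent\emph{The generator $\ga$.} We declare thin only the thin $1$-cells of $\Gamma$. These act on the outermost letters of words, so (T2) and (T3) are inherited from $\Gamma$.

\medskip\noindent\emph{The generator $\gf$.} There are two retractions $\rho,\rho':Q\to\Gamma$, sending $(p,q)$ to $(1,h)$ and to $(h,1)$. We declare a $1$-cell thin if both of its images are. Then (T2) follows from \eqref{eq:fact}. For $c\in\Gamma$ we have $Q(c,-)\cong\Gamma(c,\rho-)$, which gives the first half of (T3) at $c$. The functor $Q(y,-)$ has a subfunctor isomorphic to $Q(z,-)$, whose complement is the summand $\{1_y\}$. This gives the first half of (T3) at $y$. The second half is dual.

\medskip\noindent\emph{The generator $\gi$.} If $sr=1$, then $R_1\to\Gamma$ factors through $1$ by gauntness. We take $Q=\Gamma$, using Lemmas~\ref{lem:univalence} and \ref{lem:exact}(ii).

Assume $sr\ne1$. Since $rs=1$, the cells $r$, $s$ and $sr$ are thin. So $I$, $J$ and $\{1_x\}$ define summands of the homs of $\Gamma$. We define the homs of $\Gamma\ang e$ as the coproducts of products of summands prescribed by normality. Whether a word of $\theta$-arrows permits a given deletion depends only on the components in which its letters lie. Hence the compositions of the categories $\Gamma_\theta\ang e$ are natural in $\theta$, and by full faithfulness of the nerve they define a composition on $\Gamma\ang e$.

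We declare a word thin if all its letters are, or equivalently if it has thin image under the functor $\Gamma\ang e\to\Gamma$ with $e\mapsto1$. This gives (T2). The homs of $Q$ are subobjects of those of $\Gamma\ang e$ with the same composition, so $Q$ inherits (T2) and (T3) from $\Gamma\ang e$. By duality, it remains to check the first half of (T3) for $\Gamma\ang e$.

Let $\alpha=\alpha_me\cdots e\alpha_0$ and $\beta=\beta_{m'}e\cdots e\beta_0$ be thin normal words $u\to v$. Let $w=\gamma_ke\cdots e\gamma_0$ range over the $\theta$-arrows, for all $\theta$, of one component $Z$ of $\Gamma\ang e(c,u)$. Each $\gamma_l$ then ranges over one component of a hom of $\Gamma$. In normalizing $\alpha w$, only the letter at the junction can give rise to a deletion, and the same deletions apply throughout $Z$. The normal words of $\alpha w$ and $\beta w$ therefore have letters
\begin{align*}
&(\alpha_m,\dots,\alpha_{i+1},\;\mu,\;\gamma_{j-1},\dots,\gamma_0),&\mu&=\alpha_i\cdots\alpha_0\gamma_k\cdots\gamma_j,\\
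&(\beta_{m'},\dots,\beta_{i'+1},\;\nu,\;\gamma_{j'-1},\dots,\gamma_0),&\nu&=\beta_{i'}\cdots\beta_0\gamma_k\cdots\gamma_{j'},
\end{align*}
where $i,j,i',j'$ do not depend on $w$. We may assume $j'\le j$. Suppose that $\alpha w=\beta w$ for one $w$ in $Z$. We must show this for all $w$ in $Z$, and we compare letters by their position, counted from the right.

If $j=j'$, the equation reduces to $\mu=\nu$. This holds throughout $Z$ by (T3) for the thin cells $\alpha_i\cdots\alpha_0$ and $\beta_{i'}\cdots\beta_0$, since $\gamma_k\cdots\gamma_j$ stays in one component.

If $j'<j$, then for the given $w$ the letters $\gamma_{j'+1},\dots,\gamma_{j-1},\mu$ are letters of $\beta$. So all $\gamma_l$ with $l>j'$ are thin, and hence constant on $Z$. The equation reduces to $\gamma_{j'}=\lambda\gamma_{j'}$ for the fixed thin cell $\lambda=\beta_{i'}\cdots\beta_0\gamma_k\cdots\gamma_{j'+1}$. This holds throughout $Z$ by (T3) for $\lambda$ and $1_x$.

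\medskip\noindent\emph{The maps $Wg$.} By the induction hypothesis, $L$ is tame and its defining square is exact. Consider the diagram
\begin{equation}\label{eq:w}
\begin{tikzcd}[row sep=small]
\Sigma A\ar[r]\ar[d]&(\Sigma A)^+\ar[r]\ar[d]&(\Sigma A)^+[B]\ar[d]\\
\Gamma\ar[r]&\Gamma^+\ar[r]&\Gamma^+[L].
\end{tikzcd}
\end{equation}
The two left horizontal maps attach the same objects and free arrows. These attachments are exact (this did not use tameness), so the left square is exact by cancellation. By Lemmas~\ref{lem:replace} and \ref{lem:exact}(iii), the two right horizontal maps are compatible exact pushouts of $\Sigma A\to\Sigma B$, attached at $(b,b')$. So the right square is exact as well.

By the previous cases $\Gamma^+$ is tame, and the only thin cells with endpoint $b$ or $b'$ are identities. So the only thin cells acting on the hom from $b$ to $b'$ are identities, and the same thin cells show that $\Gamma^+[L]$ is tame.
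\end{proof}

\begin{definition}
A \emph{relative complex} is a finite composite of isomorphisms and pushouts of generators in $\Gaunt_n$. A \emph{complex} is an object $\Gamma$ for which $\varnothing\to\Gamma$ is a relative complex. The full subcategory $\C_n\subseteq\Gaunt_n$ on the complexes is a coclan, with the relative complexes as codisplay maps. We put $\T_n=\C_n\op$.
\end{definition}

\begin{corollary}\label{cor:model}
All complexes are tame, and $Y\ang-$ is an $\infty$-model of $\T_n$ for every $Y\in\V_n$.
\end{corollary}
\begin{proof}
This follows from Proposition~\ref{prop:tame} by pasting and cancellation.
\end{proof}

\section{The models of \texorpdfstring{$\T_n$}{Tn}}\label{se:models}

Let $\Cb_n\subseteq\Gaunt_n$ be the closure of $\C_n$ under retracts. Its objects are tame. It is the idempotent completion of $\C_n$, so every $\infty$-model extends uniquely to it, and we use this extension tacitly. We call a square in $\Cb_n$ \emph{formal} if all $\infty$-models send it to a pullback. Formal squares are closed under pasting, cancellation and retracts.

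\begin{lemma}\label{lem:retract}
The category $\Cb_n$ is closed under binary coproducts, and $\infty$-models send them to products. If $\Gamma\to D$ is a relative complex and $h:\Gamma\to\Gamma'$ is a map in $\Cb_n$, then their pushout square lies in $\Cb_n$ and is formal.
\end{lemma}
\begin{proof}
Coproducts of objects of $\Cb_n$ are retracts of coproducts of complexes. For the second claim, choose split monos $j:\Gamma\to\Gamma_1$ and $j':\Gamma'\to\Gamma_1'$ into complexes, and a retraction $p$ of $j$. The given span is a retract of the span
\[
D\sqcup_\Gamma\Gamma_1\longleftarrow\Gamma_1\xrightarrow{\;j'hp\;}\Gamma_1'
\]
in $\C_n$, whose left leg is codisplay.
\end{proof}

The next lemma removes the whiskers.

\begin{lemma}\label{lem:unwhisker}
Let $n\geq1$.
\begin{enumerate}
\item If $K\in\Cb_{n-1}$, then $\Sigma K\in\Cb_n$.
\item Let $K\to L$ be a relative complex in $\Cb_{n-1}$. Let $\Gamma\in\Cb_n$ have a source $x$ and a sink $y\ne x$, and let $L'$ be the pushout of $K\to L$ along a map $K\to\Gamma(x,y)$. Then the square
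\begin{equation}\label{eq:unwhisker}
\begin{tikzcd}[row sep=small]
\Sigma K\ar[r]\ar[d]&\Sigma L\ar[d]\\\Gamma\ar[r]&\Gamma[L']
\end{tikzcd}
\end{equation}
lies in $\Cb_n$ and is formal.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume first that $\Sigma K\in\Cb_n$, and that $K\to L$ is a pushout of a single generator $g$. Consider the diagram
\[
\begin{tikzcd}[row sep=small]
\Sigma K\ar[r]\ar[d]&(\Sigma K)^+\ar[r]\ar[d]&(\Sigma K)^+[L]\ar[d]\\
\Gamma\ar[r]&\Gamma^+\ar[r]&\Gamma^+[L'].
\end{tikzcd}
\]
By Proposition~\ref{prop:tame}, both rows compose to pushouts of $Wg$. So the outer rectangle is a pushout of a relative complex, and so is the left square. Both are formal by Lemma~\ref{lem:retract}, and hence so is the right square.

The square \eqref{eq:unwhisker} is a retract of the right square. The sections send $x,y$ (respectively $0,1$) to $b,b'$ and fix all other objects. The retractions send the two adjoined $1$-cells to identities. So \eqref{eq:unwhisker} lies in $\Cb_n$ and is formal. Taking $\Gamma=\Sigma K$, we see in particular that $\Sigma L\in\Cb_n$.

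Starting from $\Sigma\varnothing=2$, induction on the number of attachments gives (i) for complexes, and hence for their retracts. Then (ii) follows by pasting.
\end{proof}

\begin{remark}\label{rem:order}
By \eqref{eq:fact}, $R_{m+1}$ is the free factorization of the identity of the object $m$ in $R_m$. So $R_1$ and $R_2$ are complexes built from $\go$ and $\gf$. Order $\K_0$ with $\go$ first, and $\K_n$ as $\go,\ga,\gf,\gi$ followed by the $Wg$ in the order of $\K_{n-1}$. The preceding proof uses only $\go$, $\ga$ and $Wg$ to suspend an attachment of $g$. So, by induction on $n$, the domain of each generator is a retract of a complex built from \emph{earlier} generators. In particular, all generators lie in $\Cb_n$.
\end{remark}

\begin{lemma}\label{lem:segal}
We have $\Theta_n\subseteq\Cb_n$. For $n\geq1$, the restriction of an $\infty$-model to $\Theta_n$ satisfies {\normalfont(S)}.
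\end{lemma}
\begin{proof}
The case $n=0$ is clear. By induction on $n$ and Lemma~\ref{lem:unwhisker}(i), all $\Sigma\theta$ with $\theta\in\Theta_{n-1}$ are in $\Cb_n$. Suppose that $\Gamma=[m](\theta_1,\dots,\theta_m)$ is in $\Cb_n$, and let $1\to\Gamma$ be its last object. In the diagram
\[
\begin{tikzcd}[row sep=small]
1\ar[r]\ar[d]&1\sqcup\Sigma\theta\ar[r]\ar[d]&{[2](1,\theta)}\ar[d]\\
\Gamma\ar[r]&\Gamma\sqcup\Sigma\theta\ar[r]&{[m+2](\theta_1,\dots,\theta_m,1,\theta)}
\end{tikzcd}
\]
the right horizontal maps adjoin a free arrow. Both squares are formal by Lemma~\ref{lem:retract}. The square exhibiting $[m+1](\theta_1,\dots,\theta_m,\theta)$ as $\Gamma\sqcup_1\Sigma\theta$ is a retract of the rectangle: the sections omit the target of the free arrow, and the retractions collapse that arrow. So this square lies in $\Cb_n$ and is formal. Both claims follow by induction on $m$.
\end{proof}

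\begin{theorem}\label{thm:main}
Restriction to $\Theta_n$ is an equivalence $\T_n\Mod_\infty\simeq\V_n$, with inverse $Y\mapsto Y\ang-$. Thus
\[
\T_n\Mod_\infty\simeq\Cat_{(\infty,n)}\qquad\text{and}\qquad\T_n\Mod_\infty\simeq\Cat_{(n,n)}
\]
in the untruncated and the truncated case, respectively. In both cases $\T_n\Mod\simeq\Gaunt_n$.
\end{theorem}
\begin{proof}
The functor $Y\mapsto Y\ang-$ is right Kan extension along the full inclusion $\Theta_n\op\subseteq\Cb_n\op$, so it is fully faithful. It sends $\V_n$ to $\infty$-models by Corollary~\ref{cor:model}. Let $X$ be an $\infty$-model with restriction $Y$. We show by induction on $n$ that $Y\in\V_n$, and that the unit $\eta_\Gamma:X(\Gamma)\to Y\ang\Gamma$ is an equivalence for all $\Gamma\in\Cb_n$.

For $n=0$ the complexes are the finite sets, and $X(\Gamma)\simeq X(1)^\Gamma$. In the truncated case, the pushout $1\sqcup_21=1$ shows that the diagonal of $X(1)$ is a monomorphism, so $X(1)$ is a set.

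Let $n\geq1$. Condition (S) is Lemma~\ref{lem:segal}. For (H), let $x,y\in X(1)$, and let $X_{x,y}(K)$ be the fiber of $X(\Sigma K)\to X(1)^2$ over $(x,y)$. By Lemma~\ref{lem:unwhisker}(ii), with $\Gamma$ a suspension, $X_{x,y}$ is an $\infty$-model of $\T_{n-1}$. Its restriction to $\Theta_{n-1}$ is $Y_{x,y}$. The induction hypothesis gives $Y_{x,y}\in\V_{n-1}$ and $X_{x,y}(K)\simeq Y_{x,y}\ang K$. So (H) holds, and by \eqref{eq:fiber} the map $\eta_{\Sigma K}$ is an equivalence for all $K\in\Cb_{n-1}$.

For (C), note that $Y\ang-$ sends Segal pushouts of categories to pullbacks, by (S) and \eqref{eq:onecat}. The squares exhibiting $R_{m+1}$ as $R_m\sqcup_{[1]}[2]$ are both formal and Segal pushouts. Since $\eta$ is an equivalence at $[0]$, $[1]$ and $[2]$, it is therefore one at $R_1$ and $R_2$. The square \eqref{eq:univalence} is a pushout of a codisplay map in $\C_n$. So $X$ sends it to a pullback, and hence so does $Y\ang-$. By Lemma~\ref{lem:univalence}, $Y|_\Delta$ is complete.

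Thus $Y\in\V_n$, and $\eta$ is a map of $\infty$-models. If it is an equivalence on the span of a formal square, then it is one at the fourth corner. We know that it is an equivalence at the domains and codomains of the basic generators. For $g:A\to B$ in $\K_{n-1}$ it is an equivalence at $\Sigma A$ and $\Sigma B$. It is then one at $(\Sigma A)^+$ by Lemma~\ref{lem:retract}, and at $(\Sigma A)^+[B]$ by Lemma~\ref{lem:unwhisker}(ii) with $\Gamma=(\Sigma A)^+$. So $\eta$ is an equivalence at both ends of every generator. By Lemma~\ref{lem:retract} it is an equivalence at all complexes, and hence on $\Cb_n$.

Finally, $Y\ang-$ is set-valued if and only if $Y$ is, which gives the last claim.
\end{proof}

\begin{corollary}[The universal property of $\V_n$]
For every presentable $\infty$-category $\mathcal X$, restriction to $\C_n$ is an equivalence from the cocontinuous functors $\V_n\to\mathcal X$ to the functors $\C_n\to\mathcal X$ which preserve the initial object and pushouts of codisplay maps.
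\end{corollary}
\begin{proof}
This is the universal property of $\T_n\Mod_\infty$ as a localization of presheaves on $\C_n$ \cite[Theorem~5.1.5.6 and Proposition~5.5.4.20]{Lur}.
\end{proof}

Let $\Cat_{(\infty,\omega)}$ be the limit of the $\Cat_{(\infty,n)}$ along restriction from $\Theta_{n+1}$ to $\Theta_n$, i.e.\ the $\infty$-category of complete Segal $\Theta$-spaces.

\begin{corollary}\label{cor:omega}
There is a clan $\T_\omega$ with $\T_\omega\Mod_\infty\simeq\Cat_{(\infty,\omega)}$.
\end{corollary}
\begin{proof}
In the untruncated case we have $\K_n\subseteq\K_{n+1}$. The inclusion $\Gaunt_n\subseteq\Gaunt_{n+1}$ preserves colimits, since discarding the non-identity $(n+1)$-cells is right adjoint to it. So the $\C_n$ form a chain of coclans. Let $\T_\omega$ be the opposite of its union. Each pushout of a codisplay map occurs at a finite stage, whence $\T_\omega\Mod_\infty\simeq\lim_n\T_n\Mod_\infty$. The equivalences of Theorem~\ref{thm:main} are given by restriction, so they are compatible.
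\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item By \cite[Theorem~6.2]{Fre}, the category of models of a clan is clan-algebraic. So each version of $\K_n$ generates a clan-algebraic weak factorization system on $\Gaunt_n$. The difference between $(\infty,n)$-categories and weak $n$-categories is thus recorded by a single generator of a weak factorization system on an ordinary category.
\item An $\infty$-model is a coherent functor on the whole of $\T_n$. The finite presentations below therefore do not by themselves define $(\infty,n)$-categories inside homotopy type theory.
\end{enumerate}
\end{remarks}

\section{Finite generalized algebraic theories}\label{se:gat}

We consider GATs without equations between sorts, and their models in families of sets \cite{Car}. In this section $\Gamma$ and $\Delta$ denote contexts. A context of a GAT $\TT$ defines a functor $\sem\Gamma:\TT\Mod\to\Set$, represented by the model of terms in context $\Gamma$. Natural transformations $\sem\Gamma\to\sem\Delta$ are therefore the same as substitutions $\Gamma\to\Delta$ up to derivable equality. The syntactic category $\C[\TT]$ is a clan whose display maps are the composites of projections and isomorphisms \cite[Appendix~B]{Fre}.

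Let $V:\Gaunt_n\to\TT\Mod$ be a functor. We write $|\Gamma|$ for an object representing $\sem\Gamma\circ V$. We say that a sort declaration $\Gamma_g\vdash S_g$ \emph{realizes} a generator $g:A\to B$ if the projection $\Gamma_g.S_g\to\Gamma_g$ is represented by the pushout of $g$ along a split mono $A\to|\Gamma_g|$.

If every sort realizes a generator, then by induction on length each $|\Gamma|$ exists and is a complex. Suppose in addition that every generator is realized, and that $|{-}|$ is fully faithful, as it is when $V$ is an equivalence. Then
\begin{equation}\label{eq:syn}
|{-}|:\C[\TT]\to\T_n\quad\text{is an equivalence of clans.}
\end{equation}
Indeed, every attaching map $A\to|\Gamma|$ extends to $|\Gamma_g|$, so the extensions of $\Gamma$ by one variable give precisely the pushouts of generators along maps to $|\Gamma|$.

\begin{theorem}\label{thm:finite}
The clan $\T_n$ is equivalent to the syntactic category of a GAT with one sort for each element of $\K_n$, and with finitely many operations and equations.
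\end{theorem}
\begin{proof}
\emph{An infinite theory.} We construct $\TT$ and $V$ in $\omega$ steps, starting from the empty theory. At each step we add the following, using the contexts, types and terms derivable so far.
\begin{itemize}
\item For each generator $g$ not yet realized whose domain is a retract of some $|\Gamma|$, a sort realizing $g$.
\item For each type $\Gamma\vdash T$ and each retraction of $|\Gamma|\to|\Gamma.T|$, an operation $\Gamma\vdash\xi:T$ interpreted by this retraction.
\item All equations between terms of the same type which hold under $V$.
\end{itemize}
For the union $\TT$, the functor $|{-}|$ is full and faithful, by induction on the length of the codomain of a substitution. So each complex built from realized generators is some $|\Gamma|$, and by Remark~\ref{rem:order} all generators become realized. Thus \eqref{eq:syn} holds. By Theorem~\ref{thm:main}, every model of $\TT$ is isomorphic to $VX$ for a gaunt $n$-category $X$.

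\medskip\noindent\emph{A finite subtheory.} The free $k$-cells $D_k$ and the free composable pairs $D_k\sqcup_{D_j}D_k$, for $j<k\le n$, lie in $\Theta_n$. By Lemma~\ref{lem:segal} they are retracts of objects $|\Gamma|$. Choose substitutions representing the corresponding idempotents, and the maps that define sources, targets, identities, composites, and the two members of a composable pair. For a model $M$, these finitely many substitutions define a gaunt $n$-category $UM$, whose $k$-cells are the fixed points of the idempotent for $D_k$. We have $UV\cong\id$.

The generators are maps of finite $n$-categories, so complexes are finitely presented in $\Gaunt_n$. Choose a finite presentation of each $|\Gamma_g.S_g|$, and substitutions representing its generating cells. These define a map $\varphi_g$ from $\sem{\Gamma_g.S_g}M$ to tuples of cells of $UM$. The following holds in each $VX$, and hence in every model $M$ of $\TT$:
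\begin{quote}
$(*)$\quad The chosen substitutions define a gaunt $n$-category $UM$, and each $\varphi_g$ is a bijection onto the set $\sem{\Gamma_g.S_g}VUM$ of tuples satisfying the chosen relations.
\end{quote}
View models as first-order structures, coding each sort by its total set with its projections, and each operation by its graph. Then $(*)$ and each axiom of $\TT$ are first-order sentences. By compactness, $(*)$ holds in all models of a finite subtheory $\TT_0$. We take $\TT_0$ to contain all sorts, and the axioms needed to derive the chosen substitutions and the well-formedness of its own axioms. Since they are defined by substitutions, $U$ is a functor on $\TT_0\Mod$ and the $\varphi_g$ are natural.

\medskip\noindent\emph{Finitely many more equations.} The $\varphi_g$ are bijections between the total sets of the sorts of $M$ and of $VUM$. We go through the axioms of $\TT_0$ in order, adding equations which make them a homomorphism. Suppose that, for all models of the current theory, they form an isomorphism of the reducts to the axioms treated so far. They then induce natural bijections $\varphi_\Gamma:\sem\Gamma M\to\sem\Gamma VUM$ for the contexts derivable from those axioms.

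If the next axiom is an equation, there is nothing to do. Otherwise we need $\varphi$ to commute with one substitution $\sigma:\Gamma\to\Delta$. For a sort $S_g$ this is the projection $\Gamma_g.S_g\to\Gamma_g$, with $\varphi_{\Gamma_g.S_g}=\varphi_g$. For an operation $\Gamma\vdash\xi:S_g(\tau)$ it is $(\tau,\xi):\Gamma\to\Gamma_g.S_g$. The maps
\[
\varphi_\Delta^{-1}\circ\sigma_{VUM}\circ\varphi_\Gamma\;:\;\sem\Gamma M\to\sem\Delta M
\]
are natural in $M$, so they are given by a substitution $\sigma'$. We add the finitely many component equations of $\sigma=\sigma'$. They hold in each $VX$, because there $\varphi$ is induced by the isomorphism $X\cong UVX$.

We end with a finite theory $\TT_1$ for which $UV\cong\id$ and $VU\cong\id$. So $V$ is an equivalence, and \eqref{eq:syn} holds for $\TT_1$.
\end{proof}

\subsection{The theory of \texorpdfstring{$\infty$}{infinity}-categories}

For $n=1$ the theory can be written down directly. We start from the usual GAT of categories, with sorts $O$ and $A(x,y)$, and suppress variables that can be inferred. First we add a sort of factorizations:
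\begin{align*}
h:A(x,z)&\;\vdash\;F(h)\\
\phi:F(h)&\;\vdash\;m\phi:O,\quad l\phi:A(x,m\phi),\quad r\phi:A(m\phi,z),\quad r\phi\circ l\phi=h\\
p:A(x,y),\;q:A(y,z)&\;\vdash\;\ang{p,q}:F(q\circ p)\\
p:A(x,y),\;q:A(y,z)&\;\vdash\;m\ang{p,q}=y,\quad l\ang{p,q}=p,\quad r\ang{p,q}=q\\
\phi:F(h)&\;\vdash\;\ang{l\phi,r\phi}=\phi.
\end{align*}
Write $R(z)$ for the type $F(\id_z)$ of retractions onto $z$, and $\epsilon_z$ for $\ang{\id_z,\id_z}$. For $\sigma:R(z)$ and $\tau:R(m\sigma)$, write $\sigma\cdot\tau$ for the term $\ang{l\tau\circ l\sigma,\;r\sigma\circ r\tau}$ of type $R(z)$. Then we add a sort of interpolations:
\begin{align*}
\rho:R(z)&\;\vdash\;G(\rho)\\
\iota:G(\rho)&\;\vdash\;\iota_1:R(z),\quad\iota_2:R(m\iota_1),\quad\iota_1\cdot\iota_2=\rho\\
\sigma:R(z),\;\tau:R(m\sigma)&\;\vdash\;[\sigma,\tau]:G(\sigma\cdot\tau),\quad[\sigma,\tau]_1=\sigma,\quad[\sigma,\tau]_2=\tau\\
\iota:G(\rho)&\;\vdash\;[\iota_1,\iota_2]=\iota\\
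\iota:G(\epsilon_z)&\;\vdash\;\iota=[\epsilon_z,\epsilon_z].
\end{align*}
In a model, $F$ and $G$ are determined up to unique isomorphism by the underlying category. The elements of $G(\epsilon_z)$ correspond to the isomorphisms out of $z$, so the last axiom says that this category is gaunt. The sorts $O,A,F,G$ realize $\go,\ga,\gf,\gi$. By \eqref{eq:syn} and Theorem~\ref{thm:main}, the $\infty$-models of this four-sorted theory are precisely the complete Segal spaces.

\section{A counterexample}\label{se:counter}

Non-invertible arrows were used both in the generator $\gi$ and in the whiskered suspension. The following shows that the analogue of Theorem~\ref{thm:main} for weak $k$-groupoids is false.

\begin{proposition}\label{prop:types}
For $1\le k<\infty$, there is no clan $\T$ for which $\T\Mod_\infty$ is equivalent to the $\infty$-category of $k$-types.
\end{proposition}
\begin{proof}
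Suppose that $\T$ is such a clan. The representable models $H\Gamma$ are $0$-truncated, so they correspond to sets, and $H$ sends pullbacks of display maps to pushouts. Let $A\to B$ be the image of a display map. If it identified two elements, then the pushout $B\sqcup_AB$ in $k$-types would contain a non-trivial loop, although it is representable. So $A\to B$ is injective, and $H$ sends pullbacks of display maps to pushouts in $\Sp$.

It follows that $\Gamma\mapsto Z^{H\Gamma}$ is an $\infty$-model for every space $Z$. Some $H\Gamma$ is inhabited, since otherwise all models would be terminal. So some model has a value which is not a $k$-type. This contradicts $X(\Gamma)\simeq\Map(H\Gamma,X)$.
\end{proof}

We do not know whether $(n+k,n)$-categories are described by a clan when $n\ge1$ and $1\le k<\infty$.

\appendix

\section{The zigzag argument}\label{se:zigzag}

This appendix proves Proposition~\ref{prop:segal}. The criterion below adapts the alternating filtration of W\"arn's \emph{zigzag construction} \cite{War} from spaces to categories. The case of $\ga$ is classical, and that of $\gf$ also follows from the work of Haine, Ramzi and Steinebrunner on pushouts of fully faithful functors \cite{HRS}. We include both since the same criterion applies.

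Consider a commutative square of categories
\[
\begin{tikzcd}[row sep=small]
A\ar[r,"f"]\ar[d,"g"']&B\ar[d]\\\Gamma\ar[r]&Q
\end{tikzcd}
\]
which is a pushout on objects, with $f$ injective on objects. We write $f_!$ and $g_!$ for left Kan extension of $\Sp$-valued functors.

\begin{definition}
Let $c\in\Gamma$ and $M=Q(c,-)$. A \emph{zigzag filtration} at $c$ consists of increasing exhaustive sequences of subfunctors $E_k\subseteq M|_B$ and $G_k\subseteq M|_\Gamma$ such that:
\begin{enumerate}
\item $E_0=\varnothing$, and $\Gamma(c,-)\to M|_\Gamma$ is an isomorphism onto $G_0$;
\item $E_k|_A\subseteq G_k|_A\subseteq E_{k+1}|_A$;
\item the following squares are pushouts of $\Sp$-valued functors.
\begin{equation}\label{eq:zigzag}
\begin{tikzcd}[sep=small]
f_!(E_k|_A)\ar[r]\ar[d]&f_!(G_k|_A)\ar[d]\\E_k\ar[r]&E_{k+1}
\end{tikzcd}
\qquad
\begin{tikzcd}[sep=small]
g_!(G_k|_A)\ar[r]\ar[d]&g_!(E_{k+1}|_A)\ar[d]\\G_k\ar[r]&G_{k+1}
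\end{tikzcd}
\end{equation}
\end{enumerate}
Zigzag filtrations at objects of $B$ are defined by exchanging the roles of $B$ and $\Gamma$.
\end{definition}

\begin{lemma}\label{lem:zigzag}
Suppose that every object of $\Gamma$ has a zigzag filtration, and that every object of $B$ has one or is a retract in $B$ of an object of $A$. Then the square is a Segal pushout.
\end{lemma}
\begin{proof}
Let $P$ be the pushout of $\infty$-categories, so that $[P,\Sp]=[\Gamma,\Sp]\times_{[A,\Sp]}[B,\Sp]$. Given a zigzag filtration at $c$ and a functor $X:P\to\Sp$, the space $\Map(M|_P,X)$ is the limit of the tower with terms
\begin{align*}
T_{2k}&=\Map_\Gamma(G_k,X)\times_{\Map_A(E_k,X)}\Map_B(E_k,X),\\
T_{2k+1}&=\Map_\Gamma(G_k,X)\times_{\Map_A(G_k,X)}\Map_B(E_{k+1},X).
\end{align*}
The two squares \eqref{eq:zigzag} show that $T_{2k+1}\to T_{2k}$ and $T_{2k+2}\to T_{2k+1}$ are equivalences. So evaluation at $1_c$ gives $\Map(M|_P,X)\simeq T_0\simeq X(c)$. By the Yoneda lemma, $P(c,-)\to Q(c,-)|_P$ is an equivalence. This property passes to retracts of $c$, so $P\to Q$ is fully faithful.

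As in the proof of Lemma~\ref{lem:univalence}, the pushout in Segal spaces has the objects of $Q$ and the mapping spaces of $P$. So its comparison map to $NQ$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:segal}]
\emph{Free factorizations.} For a functor $Z$ on $[1]$, the functor $f_!Z$ is $Z(0)=Z(0)\to Z(1)$. At $c\in\Gamma$ we have $M|_\Gamma=\Gamma(c,-)$ and $M|_B=f_!(M|_A)$ by \eqref{eq:fact}. This gives a filtration which is constant from $G_0$ and $E_1$ on.

At the new object $y$ we start from the representable $B(1,-)$. Its restriction to $A$ is represented by the target of $[1]$, so $g_!$ sends it to $\Gamma(z,-)=M|_\Gamma$. The next step is the pushout of $B(2,-)\hookrightarrow B(1,-)$ along the map to $f_!(M|_A)$. This adds the single element $1_y$, and gives $M|_B$ by \eqref{eq:fact}.

\medskip
In the other two cases, let $c\in\Gamma$. Let $G_k$ consist of the arrows of length at most $k$ out of $c$, and let $E_{k+1}$ be the subfunctor of $M|_B$ generated by $G_k|_A$.

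\medskip\noindent\emph{Free arrows.} Here $A$ is discrete, so the Kan extensions are coproducts of representables. The first pushout in \eqref{eq:zigzag} adds to $G_k|_A$ one element $tu$ for each word $u:c\to x$ of length $k$, and so gives $E_{k+1}$. The second adds to $G_k$ a copy of $\Gamma(z,-)$ for each such $tu$, and so gives $G_{k+1}$.

\medskip\noindent\emph{Free interpolations.} We denote the objects of $A=R_1$ by $z,x$ and those of $B=R_2$ by $z,y,x$. Since $y$ is a retract of $x$, only the filtrations at $c\in\Gamma$ are needed.

Every inclusion $Z\subseteq Z'$ of set-valued functors on $A$ is built in two steps. First attach a copy of $A(z,-)$ for each element of $Z'(z)\setminus Z(z)$. Then attach a copy of $A(x,-)$, along the split mono $A(z,-)\to A(x,-)$, for each element of
\[
Z'(x)\setminus\bigl(Z(x)\cup sZ'(z)\bigr).
\]
Left Kan extension turns these into the corresponding attachments of representables on $B$ or $\Gamma$. They are again attachments along monomorphisms, so the pushouts of the spans in \eqref{eq:zigzag} can be computed in sets.

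Let $U_k$ be the set of loose arrows $c\to x$ of length $k$. Then
\[
E_{k+1}(z)=G_k(z)\qquad\text{and}\qquad E_{k+1}(x)=G_k(x)\sqcup eU_k.
\]
For the inclusion $E_k|_A\subseteq G_k|_A$, (L1) shows that the attachments of the second kind are indexed by $U_k$. We have $B(z,x)=A(z,x)$ and $B(x,x)=A(x,x)\sqcup\{e\}$. So the first pushout has the value $G_k(x)\sqcup eU_k=E_{k+1}(x)$ at $x$. This suffices, as all objects of $B$ are retracts of $x$.

For the inclusion $G_k|_A\subseteq E_{k+1}|_A$, there are only attachments of the second kind, indexed by $eU_k$. The image of $\Gamma(z,-)\to\Gamma(x,-)$ is $J$. So the second pushout adds to $G_k$ one element $\gamma eu$ for each $u\in U_k$ and each $\gamma\notin J$ out of $x$. By (L2), it is $G_{k+1}$.
\end{proof}

\end{document}
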